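\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}

\begin{document}

\title[The relative Bruce-Roberts number]{The relative Bruce-Roberts number of a function on an arbitrary isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an isolated complete intersection singularity $(X,0)$, the relative Bruce-Roberts number of a function $f$ is known to be $\mu(f^{-1}(0)\cap X,0)+\mu(X,0)-\tau(X,0)$. We extend this formula to every reduced equidimensional isolated singularity, with no assumption on depth or smoothability. The difference $\mu-\tau$ is replaced by an explicit invariant of $X$, and one new term appears: the rank of a matrix which is polynomial in a fixed finite jet of $f$. This term vanishes identically if and only if $LC(X)^-$ is Cohen-Macaulay, and it can jump in topologically trivial families. For an arbitrary holonomic variety we bound the number on both sides by counts of Morse points, and we determine when it differs from the Bruce-Roberts count by a term of the above type.
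\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)\subsetneq(\C^n,0)$ be a reduced analytic germ of dimension $d\ge1$ with ideal $I_X\subset\OO_n$, and let $\Theta_X\subset\Theta_n$ be the module of vector fields which preserve $I_X$. To a function germ $f:(\C^n,0)\to(\C,0)$, Bruce and Roberts \cite{BR} attached the numbers
\[
\mu_{BR}(f,X)=\dim_\C\frac{\OO_n}{df(\Theta_X)},\qquad
\mu_{BR}^-(f,X)=\dim_\C\frac{\OO_n}{df(\Theta_X)+I_X}.
\]
The second one is the relative Bruce-Roberts number. We call $f$ \emph{admissible} when it is finite.

Lima-Pereira, Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella proved in \cite{LP1} that, for an admissible function on an isolated hypersurface singularity,
\begin{equation}\label{old}
\mu_{BR}^-(f,X)=\mu(f^{-1}(0)\cap X,0)+\mu(X,0)-\tau(X,0).
\end{equation}
The corresponding formula for $\mu_{BR}(f,X)$ had been found in \cite{NB,Ko}. Later \eqref{old} was extended to isolated complete intersection singularities (ICIS) in \cite{LP2}, and to $1$-forms on them in \cite{LP3}. The proofs of \eqref{old} use the L\^e-Greuel formula and the maximal minors of a Jacobian matrix, so they are tied to complete intersections.

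For other varieties there is the inequality \cite[Proposition 5.11]{BR}
\begin{equation}\label{defect}
\delta(f):=\mu_{BR}^-(f,X)-\sum_{X_\alpha\subset X}m_\alpha n_\alpha(f)\ \ge\ 0 .
\end{equation}
Here $X$ is holonomic, that is, it has finitely many logarithmic strata $X_\alpha$. The integer $n_\alpha(f)$ counts the critical points on $X_\alpha$ of a Morsification of $f$, and $m_\alpha$ is the multiplicity of the corresponding component of the relative logarithmic characteristic variety $LC(X)^-$. Equality holds when $LC(X)^-$ is Cohen-Macaulay. Our purpose is to compute $\mu_{BR}^-(f,X)$ without any hypothesis of this kind.

The main result, proved in Section 2, is that for \emph{every} equidimensional $(X,0)$ with an isolated singularity and every admissible $f$,
\begin{equation}\label{new}
\mu_{BR}^-(f,X)=\mu(f|_X)+\nu(X,0)-\rk\rho_f .
\end{equation}
The first term is $\mu(f|_X)=(-1)^{d-1}(\chi(F_f)-1)$, where $F_f$ is the Milnor fibre of $f|_X$. On an ICIS it equals $\mu(f^{-1}(0)\cap X,0)$. The constant $\nu(X,0)$ is given explicitly in \eqref{nu}. Finally, $\rho_f$ is a linear map between two fixed finite dimensional spaces of local cohomology classes. Its entries are polynomials without constant term in a jet of $f$ whose order depends only on $X$.

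In Section 3 we express $\nu(X,0)$ through a smoothing, when there is one. This recovers \eqref{old} for ICIS, and shows that the inequality $\ge$ in \eqref{old} holds for every smoothable isolated singularity. We then prove that $LC(X)^-$ is Cohen-Macaulay if and only if $\rho_\ell=0$ for a generic linear form $\ell$. We also compute all the terms of \eqref{new} for the cone over a rational normal scroll. There $\rk\rho_f$ jumps in a topologically trivial family, so it cannot be replaced by a topological invariant of $f$. In particular, the Bruce-Roberts number is not a topological invariant. This question was studied in \cite{Gru} and is stated as open in \cite{DH}.

Section 4 deals with an arbitrary holonomic variety. Let $Z\subset X$ be the set over which $LC(X)^-$ is not Cohen-Macaulay. We show that $\delta(f)$ depends only on a finite jet of $f$ along $Z$, and that
\begin{equation}\label{bound}
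0\le\delta(f)\le c\sum_{X_\alpha\subset Z}n_\alpha(f)
\end{equation}
with $c$ independent of $f$. In neither statement can $Z$ be made smaller. Moreover, $\delta(f)$ is a constant minus a rank, as in \eqref{new}, exactly when $Z\subset\{0\}$. When $\dim Z>0$ we do not obtain a closed formula. In Section 5 we work out the rank formula for a hypersurface in $\C^4$. Its logarithmic characteristic variety is not Cohen-Macaulay, which answers the problem raised in \cite[Section 4]{LP1}.

We work with the complex of polyvector fields on $X$, with contraction by $df$ as differential. Its analogue for hyperplane arrangements is due to Solomon and Terao \cite{ST}. That complex is acyclic precisely for tame arrangements \cite{AMMN,CCZZ}, and its local cohomology is used in \cite{CCZZ}. Here the complex need not be acyclic, and the point is to account for its higher homology exactly. For K\"ahler forms, the fact that a homological and a topological index differ by a constant is due to Ebeling, Gusein-Zade and Seade \cite{EGS}.

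\section{The Relative Bruce-Roberts Number on an Isolated Singularity}

In this section we define the terms of \eqref{new} and prove it. Let $\m$ be the maximal ideal of $\OO_n$ and put
\[
D^p=\Hom_{\OO_X}(\Omega_X^p,\OO_X),
\]
all modules being stalks at $0$. Thus $D^0=\OO_X$, $D^1=\Theta_X/I_X\Theta_n$, and $D^p=0$ for $p>d$. Contraction $\iota_f$ with $df$ gives a complex
\[
K_f:\quad 0\longrightarrow D^d\longrightarrow\cdots\longrightarrow D^1\longrightarrow D^0\longrightarrow0
\]
with $\dim_\C H_0(K_f)=\mu_{BR}^-(f,X)$. For $\xi\in D^1$ we have
\[
\iota_f(\xi\wedge\theta)+\xi\wedge\iota_f\theta=df(\xi)\theta,
\]
so $df(\Theta_X)$ annihilates the homology. Hence for admissible $f$ the Euler characteristic $\chi(K_f)=\sum_i(-1)^i\dim_\C H_i(K_f)$ is defined.

For the rest of this section $X$ has pure dimension $d$ and is smooth outside $0$. Then $f$ is admissible if and only if $f|_{X\setminus\{0\}}$ has no critical point near $0$. Since $D^p$ is locally free on $X\setminus\{0\}$, local duality shows that $H^q_\m(D^p)$ has finite length for $q<d$. Therefore the spaces
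\[
V^j=\bigoplus_{p=0}^dH_\m^{p+j}(D^p)
\]
are finite dimensional for $j<0$. We set
\[
w(X)=\sum_{j<0}(-1)^{j+1}\dim_\C V^j .
\]

We first transfer the differential of $K_f$ to $V^\bullet$. The sum $\bigoplus_pD^p$ is a graded module over the exterior algebra $\Lambda=\Omega^\bullet_{\C^n,0}$, where $1$-forms act by contraction and lower $p$ by one.

Let $M$ be any graded $\Lambda$-module concentrated in degrees $0\le p\le d$. Embed $M$, degree by degree, in an injective $\OO_n$-module $Q$. Then $M$ embeds $\Lambda$-linearly in the part of degree $\le d$ of $\Hom_{\OO_n}(\Lambda,Q)$. This part is a $\Lambda$-submodule, lies in degrees $0\le p\le d$, and is injective over $\OO_n$. Repeating this with the successive cokernels, we obtain injective resolutions $D^p\to J^{p,\bullet}$, $0\le p\le d$, with a compatible action of $\Lambda$.

Let $C^{p,q}$ be the $\m$-power torsion submodule of $J^{p,q}$, placed in total degree $q-p$. Let $\partial$ be $(-1)^p$ times the differential of the resolution, so that it anticommutes with $\iota_f$. Then $H^j(C,\partial)=V^j$. If $f$ is admissible, $(C,\partial+\iota_f)$ computes the local hypercohomology of $K_f$. As the homology of $K_f$ has finite length,
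\begin{equation}\label{hyper}
H^j(C,\partial+\iota_f)\cong H_{-j}(K_f).
\end{equation}

Split each complex $(C^{p,\bullet},\partial)$ over $\C$, once and for all. This gives chain maps $i:(V,0)\to(C,\partial)$ and $r:(C,\partial)\to(V,0)$, and maps $h:C^{p,q}\to C^{p,q-1}$, such that
\[
ri=1,\qquad 1-ir=\partial h+h\partial,\qquad h^2=0,\quad hi=0,\quad rh=0 .
\]
The operator $h\iota_f$ lowers $p$, so it is nilpotent. By the homological perturbation lemma \cite{Gu},
\[
d_f=\sum_{k=0}^{d-1}(-1)^k\,r\,\iota_f\,(h\iota_f)^k\,i\ :\ V^j\longrightarrow V^{j+1}
\]
is a differential, and $(V,d_f)$ is homotopy equivalent to $(C,\partial+\iota_f)$.

\begin{defi}
We denote by $\rho_f:V^{-1}\to V^0$ the component of $d_f$ in degree $-1$.
\end{defi}

The term $k=0$ of $\rho_f$ is the sum of the maps $H_\m^{p-1}(D^p)\to H_\m^{p-1}(D^{p-1})$ induced by $\iota_f$. The term of index $k$ lowers $p$ by $k+1$.

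\begin{lem}\label{jets}
There are an integer $N$ and a finite dimensional subspace $V'\subset V^0$, both independent of $f$, such that $\rho_f(V^{-1})\subset V'$ and the entries of $\rho_f$ are polynomials without constant term in the $N$-jet of $f$.
\end{lem}

\begin{proof}
Every element of $C$ is killed by a power of $\m$, and $\Lambda$ is finite over $\OO_n$. So a finite dimensional subspace of $C$ generates a finite dimensional $\Lambda$-submodule. Hence $U_0=\Lambda\, i(V^{-1})$ and $U_{k+1}=\Lambda\, h(U_k)$ are finite dimensional. Put $U=U_0+\dots+U_{d-1}$ and choose $N$ with $\m^NU=0$. In the formula for $\rho_f$, the operator $\iota_f$ is only applied to elements of $U$. On $U$ it depends linearly on the $N$-jet of $f$. It remains to take $V'=r(U)$.
\end{proof}

\begin{lem}\label{euler}
If $f$ is admissible, then
\[
\mu_{BR}^-(f,X)=\chi(K_f)+w(X)-\rk\rho_f .
\]
\end{lem}

\begin{proof}
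By \eqref{hyper}, the groups $H_i(K_f)$ with $i\ge1$ are the cohomology groups of the finite dimensional complex
\[
0\longrightarrow V^{-d}\longrightarrow\cdots\longrightarrow V^{-2}\longrightarrow\ker\rho_f\longrightarrow0 .
\]
Taking Euler characteristics gives
\[
\chi(K_f)-\mu_{BR}^-(f,X)=-w(X)+\rk\rho_f.\qedhere
\]
\end{proof}

\begin{remark}\label{ss}
In particular, for admissible $f$ the rank of $\rho_f$ does not depend on the choices made. The same count can be done page by page in the spectral sequence
\[
E_1^{-p,q}=H_\m^q(D^p)\Longrightarrow H_{p-q}(K_f).
\]
It shows that $\rk\rho_f$ is the sum of the ranks of all the differentials which start in total degree $-1$.
\end{remark}

Next we compute $\chi(K_f)$. Let $\pi:\widetilde X\to X$ be a projective resolution which is an isomorphism over $X\setminus\{0\}$, such that $\m\OO_{\widetilde X}$ is invertible and $E=\pi^{-1}(0)=\bigcup E_i$ has simple normal crossings. We call such a resolution \emph{good}. Let $\mathcal T=\Theta_{\widetilde X}(-\log E)$ and $\widetilde D^p=(\pi_*\bigwedge^p\mathcal T)_0$. Both $D^p$ and $\widetilde D^p$ embed in the module of germs of $p$-vector fields on $X\setminus\{0\}$, and they are stalks of coherent sheaves which agree outside $0$. So we may define
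\[
\lambda_p=\dim_\C\frac{D^p}{D^p\cap\widetilde D^p}-\dim_\C\frac{\widetilde D^p}{D^p\cap\widetilde D^p}
-\sum_{q\ge1}(-1)^q\dim_\C\bigl(R^q\pi_*{\textstyle\bigwedge^p}\mathcal T\bigr)_0 .
\]
These are variants of the local Euler characteristics of Wahl \cite{W2}. We put
\begin{equation}\label{nu}
\nu(X,0)=(-1)^{d-1}+\sum_{p=0}^d(-1)^p\lambda_p+w(X).
\end{equation}

\begin{prop}\label{index}
The number $\lambda=\sum_p(-1)^p\lambda_p$ is independent of the good resolution, and for every admissible $f$,
\begin{equation}\label{chi}
\chi(K_f)=(-1)^{d-1}\chi(F_f)+\lambda .
\end{equation}
\end{prop}

\begin{proof}
Write the divisor of $f\circ\pi$ as $\Delta+Y$, where $\Delta=\sum a_iE_i$ and $Y$ is the strict transform, which is reduced. We say that $\pi$ is adapted to $f$ if $Y$ is smooth and $E+Y$ has simple normal crossings. We first prove \eqref{chi} with $\lambda$ computed on an adapted resolution.

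At a point of $E$ there are coordinates in which $E=\{z_1\cdots z_k=0\}$ and $f\circ\pi$ is $z_1^{a_1}\cdots z_k^{a_k}$ or $z_1^{a_1}\cdots z_k^{a_k}z_{k+1}$. In both cases the image of $df:\mathcal T\to\OO_{\widetilde X}$ is $\OO_{\widetilde X}(-\Delta)$. Its kernel $\mathcal V$ is therefore a subbundle of rank $d-1$. In degree $p$, the Koszul complex $\mathcal K=(\bigwedge^\bullet\mathcal T,\iota_f)$ has cycles $\bigwedge^p\mathcal V$ and homology $\bigwedge^p\mathcal V\otimes\OO_\Delta$. The two spectral sequences for $R\pi_*\mathcal K$ give
\begin{multline*}
\sum_p(-1)^p\chi\bigl({\textstyle\bigwedge^p}\mathcal V\otimes\OO_\Delta\bigr)\\
=\chi(\widetilde D^\bullet,\iota_f)+\sum_{p\ge0,\,q\ge1}(-1)^{p+q}\dim_\C\bigl(R^q\pi_*{\textstyle\bigwedge^p}\mathcal T\bigr)_0 .
\end{multline*}
Comparing $\widetilde D^\bullet$ and $D^\bullet$ with their common subcomplex $D^\bullet\cap\widetilde D^\bullet$, we see that the right hand side is $\chi(K_f)-\lambda$.

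The sheaf $\OO_\Delta$ has a filtration whose factors are line bundles on the $E_i$, with $a_i$ factors on $E_i$. Moreover,
\[
\sum_p(-1)^p\operatorname{ch}\bigl({\textstyle\bigwedge^p}\mathcal V\bigr)=c_{d-1}(\mathcal V^*)\operatorname{td}(\mathcal V^*)^{-1},
\]
and $E_i$ is smooth and projective of dimension $d-1$. By Hirzebruch-Riemann-Roch,
\[
\chi(K_f)-\lambda=(-1)^{d-1}\sum_ia_i\int_{E_i}c_{d-1}(\mathcal V).
\]
Let $\mathcal T'=\Theta_{\widetilde X}(-\log(E+Y))$, and let $B_i$ be the divisor cut on $E_i$ by the other components of $E+Y$. Near $E$ we have exact sequences
\begin{gather*}
0\longrightarrow\mathcal V\longrightarrow\mathcal T'\xrightarrow{\,df/f\,}\OO_{\widetilde X}\longrightarrow0,\\
0\longrightarrow\OO_{E_i}\longrightarrow\mathcal T'|_{E_i}\longrightarrow\Theta_{E_i}(-\log B_i)\longrightarrow0 .
\end{gather*}
By the logarithmic Gauss-Bonnet formula, $\int_{E_i}c_{d-1}(\mathcal V)=\chi(E_i\setminus B_i)$. Since $\pi$ is an isomorphism over $F_f$, A'Campo's formula \cite{AC} gives $\sum_ia_i\chi(E_i\setminus B_i)=\chi(F_f)$. This proves \eqref{chi} for an adapted resolution.

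The linear forms generate the invertible sheaf $\m\OO_{\widetilde X}$. By Bertini's theorem, any two good resolutions are both adapted to a generic linear form $\ell$. Applying \eqref{chi} to $\ell$ shows that they give the same $\lambda$. Finally, every admissible $f$ has an adapted good resolution. Indeed, $Y$ is smooth outside $E$, so an embedded resolution of $E+Y$ only needs centres lying over $0$.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $(X,0)$ be a reduced germ of pure dimension $d\ge1$ with an isolated singularity, and let $f\in\m$ satisfy $\mu_{BR}^-(f,X)<\infty$. Then
\[
\mu_{BR}^-(f,X)=\mu(f|_X)+\nu(X,0)-\rk\rho_f .
\]
There is an $N$, depending only on $X$, such that $\rho_f$ is polynomial in the $N$-jet of $f$ and vanishes for $f\in\m^{N+1}$.
\end{thm}

\begin{proof}
Substitute \eqref{chi} in Lemma \ref{euler} and use \eqref{nu}. The last assertion is Lemma \ref{jets}.
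\end{proof}

\section{Smoothings and Logarithmic Characteristic Varieties}

We first relate Theorem \ref{main} to \eqref{old}. Suppose that $X$, as in the theorem, has a smoothing $t:(\mathcal X,0)\to(\C,0)$, with $\mathcal X\subset\C^n\times\C$ and Milnor fibre $X_t$. Put $\mu(X,0)=(-1)^d(\chi(X_t)-1)$, which may depend on the smoothing, and $\tau(X,0)=\dim_\C T^1_X$.

Let $\mathcal D^p=\Hom(\Omega^p_{\mathcal X/\C},\OO_{\mathcal X})$. Restriction to $X$ embeds $\mathcal D^p/t\mathcal D^p$ in $D^p$, with a cokernel of finite length $\beta_p$. By a theorem of Greuel and Looijenga \cite{GL}, conjectured by Wahl \cite{W1}, $\beta_1$ is the dimension of the smoothing component. Thus $\beta_1\le\tau(X,0)$, with equality if $X$ is unobstructed.

\begin{cor}\label{smoothing}
In this situation,
\[
\nu(X,0)=\mu(X,0)+\sum_{p=1}^d(-1)^p\beta_p+w(X),
\]
and every admissible $f$ satisfies
\[
\mu_{BR}^-(f,X)\ge\mu(f|_X)+\mu(X,0)-\tau(X,0).
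\]
If $X$ is an ICIS, then $\rho_f=0$ and $\nu(X,0)=\mu(X,0)-\tau(X,0)$.
\end{cor}

\begin{proof}
Fix an admissible $f$ and let $\kappa$ be the sum of the Milnor numbers of $f|_{X_t}$. We work in a Milnor ball, take a small closed disc $\mathbb D$ around $0\in\C$, and then take $t\ne0$ much smaller. Outside $f^{-1}(\operatorname{int}\mathbb D)$, the spaces $X$ and $X_t$ are diffeomorphic. Both $X$ and $X\cap f^{-1}(\mathbb D)$ are contractible. Hence
\[
\chi(X_t)=\chi(X_t\cap f^{-1}(\mathbb D))=\chi(F_f)+(-1)^d\kappa,
\]
that is, $\kappa=\mu(f|_X)+\mu(X,0)$.

The homology modules $H_i$ of $(\mathcal D^\bullet,\iota_f)$ are supported on the relative critical locus of $f$, so they are finite over $\C\{t\}$. Where $t\ne0$, the complex is the Koszul complex of the partial derivatives of $f|_{X_t}$. So $H_0$ has rank $\kappa$ and the other $H_i$ have rank $0$. As $t$ is regular on each $\mathcal D^p$, we get $\chi(\mathcal D^\bullet/t\mathcal D^\bullet)=\kappa$. Therefore $\chi(K_f)=\kappa+\sum_p(-1)^p\beta_p$, and comparison with \eqref{chi} gives the formula for $\nu$.

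Next, $\dim_\C H_0/tH_0\ge\kappa$. The kernel of the surjection $H_0/tH_0\to H_0(K_f)$ is a quotient of the cokernel of $\mathcal D^1\to D^1$. Thus $\mu_{BR}^-(f,X)\ge\kappa-\beta_1$, which implies the inequality.

Suppose that $X$ is an ICIS with equations $\phi_1,\dots,\phi_{n-d}$. The pairing
\[
(\omega,\eta)\longmapsto\frac{\omega\wedge\eta\wedge d\phi_1\wedge\dots\wedge d\phi_{n-d}}{dx_1\wedge\dots\wedge dx_n}
\]
defines a map $\Omega_X^{d-p}\to D^p$ which is bijective outside $0$. We have $\operatorname{depth}\Omega_X^{d-p}\ge p$ by \cite{Gre}, and $\operatorname{depth}D^p\ge1$. So the map is an isomorphism for $p\ge2$. It follows that $V^j=0$ for $j<0$, whence $w(X)=0$ and $\rho_f=0$. The pairing extends to $\mathcal X$, so $\beta_p=0$ for $p\ge2$. Finally, $\beta_1=\tau(X,0)$.
\end{proof}

We now recall the logarithmic characteristic variety of a general reduced germ $X$. Let $S=\OO_n[\zeta_1,\dots,\zeta_n]$, graded by the degree in $\zeta$. The symbol of $\xi=\sum\xi_i\,\partial/\partial x_i$ is $\hat\xi=\sum\xi_i\zeta_i$. The ideal $I$ generated by the symbols of $\Theta_X$ defines $LC(X)\subset T^*\C^n$. We give $LC(X)^-$ the structure defined by
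\[
R=S/(I+I_XS).
\]
Outside the zero section it coincides with $LC(X)$. With $\OO_f=S/\langle\zeta_i-\partial f/\partial x_i\rangle$, we have $\mu_{BR}^-(f,X)=\dim_\C R\otimes_S\OO_f$.

By \cite[Proposition 1.14]{BR}, $X$ is holonomic if and only if $\dim LC(X)=n$. In that case $LC(X)^-$ is the union of the conormal bundles of the strata $X_\alpha\subset X$, and their closures $Y_\alpha$ are its components. The number $n_\alpha(f)$ is the intersection multiplicity of $Y_\alpha$ with the graph of $df$. Serre's formula gives
\begin{equation}\label{serre}
\delta(f)=\sum_{i\ge1}(-1)^{i-1}\dim_\C\Tor_i^S(R,\OO_f).
\end{equation}
This is the colength of a parameter ideal minus its multiplicity. So $\delta(f)\ge0$, with equality if and only if $LC(X)^-$ is Cohen-Macaulay at $(0,df(0))$. Since $LC(X)^-$ is conic, it is Cohen-Macaulay along the fibre over $x$ as soon as it is so at $(x,0)$.

\begin{remark}\label{bertini}
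Let $X$ be holonomic and $g_0,\dots,g_r\in\m$. For generic constants $c_i$, the function $g=g_0+\sum_{i\ge1}c_ig_i$ has no stratified critical point near $0$ outside $V(g_1,\dots,g_r)$. Indeed, the stratified critical points near $0$ lie in $g^{-1}(0)$, and by Sard's theorem $0$ is a regular value of $g$ on each $X_\alpha\setminus V(g_1,\dots,g_r)$. In particular, every power of $\m$ contains admissible functions.
\end{remark}

\begin{prop}\label{criterion}
Let $X$ be as in Theorem \ref{main} and singular at $0$, and let $\ell$ be a generic linear form. Then $\delta(f)=\rk\rho_\ell-\rk\rho_f$ for every admissible $f$. Hence
\[
\nu(X,0)-\rk\rho_\ell\ \le\ \mu_{BR}^-(f,X)-\mu(f|_X)\ \le\ \nu(X,0),
\]
and both bounds are attained. Moreover, $LC(X)^-$ is Cohen-Macaulay if and only if $\rho_\ell=0$.
\end{prop}

\begin{proof}
The strata in $X$ are $\{0\}$, for which $n_\alpha=1$, and the components of $X\setminus\{0\}$, for which $m_\alpha=1$. By \cite{BMPS} and \cite[Proposition 2.3]{STV}, a Morsification of $f$ has $(-1)^d(\operatorname{Eu}_X(0)-\chi(F_f))$ critical points on $X\setminus\{0\}$, where $\operatorname{Eu}$ is the local Euler obstruction. So $\sum m_\alpha n_\alpha(f)-\mu(f|_X)$ is independent of $f$. By Theorem \ref{main}, so is $\delta(f)+\rk\rho_f$.

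Now $LC(X)^-$ is Cohen-Macaulay at a generic point of its component $T_0^*\C^n$. Thus $\delta(\ell)=0$, which proves the formula and the bounds. The lower bound is attained by $\ell$, and the upper one by any admissible $f\in\m^{N+2}$. For such an $f$ we have $df(0)=0$ and $\delta(f)=\rk\rho_\ell$, which proves the last assertion.
\end{proof}

For instance, $V^{-1}=0$ for reduced curves, for normal surfaces and for Gorenstein threefolds. This is because $\operatorname{depth}D^p\ge\min(2,\operatorname{depth}\OO_X)$, and $D^3\cong\OO_X$ in the last case. The next example shows that no condition on depth is necessary for the vanishing of $\rho_f$.

In both examples below, $X$ is the cone over a smooth projectively normal variety $(Y,L)$. The tangent bundle of $X\setminus\{0\}$ is the pull-back of the Atiyah bundle $\mathcal A$ of $L$, an extension of $\Theta_Y$ by $\OO_Y$. Thus $H^q_\m(D^p)=0$ for $q\le1$, and
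\begin{equation}\label{cone}
H_\m^q(D^p)=\bigoplus_{k\in\mathbb Z}H^{q-1}\bigl(Y,{\textstyle\bigwedge^p}\mathcal A\otimes L^k\bigr)\qquad(q\ge2).
\end{equation}

\begin{ex}
Let $Y$ be an abelian variety of dimension $d-1\ge2$. Then $X$ is not Cohen-Macaulay and $V^{-1}\ne0$. Each $\bigwedge^p\mathcal A$ is an iterated extension of trivial bundles, so for $q<d$ only $k=0$ contributes to \eqref{cone}. For a linear form, the differentials of Remark \ref{ss} raise $k$. Those starting in total degree $-1$ connect terms with $q<d$, so they vanish. Hence $\rho_\ell=0$. Therefore $LC(X)^-$ is Cohen-Macaulay, and $\mu_{BR}^-(f,X)=\mu(f|_X)+\nu(X,0)$ for all admissible $f$.
\end{ex}

\begin{ex}\label{scroll}
Let $Y=\mathbb P^1\times\mathbb P^1$, with coordinates $(s_0,s_1;u,v)$, and let $L=\OO(1,3)$. Then $X\subset\C^8$ is a toric determinantal threefold. Write the linear part of an admissible $f$ as $s_0A+s_1B$, where $A,B$ are cubic forms in $u,v$. We claim that
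\begin{equation}\label{scrollformula}
\mu_{BR}^-(f,X)=\mu(f|_X)+4-\dim_\C\operatorname{span}\{A_u,A_v,B_u,B_v\}.
\end{equation}

Here $\rho_f$ is just the map $\iota_f:H^2_\m(D^3)\to H^2_\m(D^2)$. There is an Euler sequence
\[
0\longrightarrow\OO\xrightarrow{(3s_0,3s_1,-u,-v)}\OO(1,0)^2\oplus\OO(0,1)^2\longrightarrow\mathcal A\longrightarrow0,
\]
whose middle summands correspond to $\partial_{s_0},\partial_{s_1},\partial_u,\partial_v$. In particular $\det\mathcal A=\OO(2,2)$. By Serre duality, the parts of degree $k$ of $H^2_\m(D^3)$ and $H^2_\m(D^2)$ are dual, respectively, to
\[
H^1(\OO(-4-k,-4-3k))\quad\text{and}\quad H^1(\mathcal A(-4-k,-4-3k)).
\]
The first group vanishes unless $k=-2$, when it is $(s_0s_1)^{-1}\C[u,v]_2$. The second vanishes for $k\ge0$. Indeed, in the twisted Euler sequence the middle term has no $H^1$, and the first map is injective on $H^2$. For $k=-1$ the second group is
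\[
H^1(\OO(-3,0))\,\partial_u\oplus H^1(\OO(-3,0))\,\partial_v,
\]
and $H^1(\OO(-3,0))$ has basis $s_0^{-2}s_1^{-1}$, $s_0^{-1}s_1^{-2}$. So only the linear part of $f$ contributes to $\rho_f$, and the transpose of $\rho_f$ evaluates these four fields on $s_0A+s_1B$. Its image is spanned by the classes of $A_u,B_u,A_v,B_v$ divided by $s_0s_1$. This identifies the last term of \eqref{scrollformula}.

To find $\nu$, take $f_0=s_0u^3+s_1v^3$. Since $H^1(L^k)=0$ for all $k$, the Euler sequence shows that $df_0(D^1)$ is the intersection of $\OO_X$ with the ideal $\langle u^3,v^3,s_0u^2,s_1v^2\rangle$. The quotient has basis $1$, $s_0uv^2$, $s_1u^2v$, so $\mu_{BR}^-(f_0,X)=3$. The Milnor fibre is the complement of a smooth rational curve in $Y$, so $\mu(f_0|_X)=1$. As $\rk\rho_{f_0}=2$, we get $\nu(X,0)=4$, and \eqref{scrollformula} follows.
\end{ex}

The following fact is well known (see \cite{RT}). We include the short argument.

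\begin{lem}\label{trivial}
Let $X$ be a cone, and let $f,g$ be homogeneous of the same degree with $\mu_{BR}(f,X)<\infty$. Then, for small $\epsilon$, the family $f_\epsilon=f+\epsilon g$ is trivialised by homeomorphisms of $(\C^n,0)$ which preserve $X$.
\end{lem}

\begin{proof}
Choose homogeneous $\xi_1,\dots,\xi_r\in\Theta_X$ of the same degree such that $0$ is the only common zero of the $\xi_i(f)$. By compactness of the unit sphere, the same holds for $f_\epsilon$. The field
\[
\eta=-g\,\frac{\sum_i\overline{\xi_i(f_\epsilon)}\,\xi_i}{\sum_i|\xi_i(f_\epsilon)|^2}
\]
is smooth for $x\ne0$, tangent to the strata, and of size $O(|x|)$. It satisfies $\eta(f_\epsilon)=-g$. Integrating $\partial_\epsilon+\eta$ gives the trivialisation.
\end{proof}

\begin{cor}
Neither $\mu_{BR}^-(f,X)$ nor $\mu_{BR}(f,X)$ need be constant in a topologically trivial family of functions on a fixed isolated singularity.
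\end{cor}

\begin{proof}
In Example \ref{scroll} take $f_\epsilon=f_0+\epsilon s_1u^2v$. These are nonzero linear forms on $\C^8$, so $I_X\subset df_\epsilon(\Theta_X)$ and the two numbers agree. The family is topologically trivial by Lemma \ref{trivial}. By \eqref{scrollformula}, the common value is $3$ for $\epsilon=0$ and $2$ for small $\epsilon\ne0$.
\end{proof}

\section{The Relative Bruce-Roberts Number on a Holonomic Variety}

In this section $X$ is any reduced holonomic germ, not necessarily equidimensional. Holonomicity is automatic if some $f\in\m^2$ is admissible, since then the conic space $LC(X)$ has dimension $n$ at $(0,0)$.

Let $Z$ be the set of $x\in X$ such that $LC(X)^-$ is not Cohen-Macaulay at $(x,0)$. It is an analytic subset of the singular locus. It is a union of strata, because the flows of $\Theta_X$ preserve it. If $Z$ is empty, then $\delta$ vanishes identically. The next theorem shows that in general $Z$ is exactly the set which controls $\delta$. It contains \eqref{bound}.

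\begin{thm}\label{general}
Let $(X,0)$ be holonomic and let $W\ni0$ be a closed union of strata of $X$. The following are equivalent, all functions being admissible:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $Z\subset W$;
\item there is an $N$ such that $\delta(f)=\delta(g)$ whenever $f-g\in I_W^N$;
\item there is a constant $c$ such that $\delta(f)\le c\sum_{X_\alpha\subset W}n_\alpha(f)$ for all $f$.
\end{enumerate}
If $W=\{0\}$, they are also equivalent to:
\begin{enumerate}[label=\emph{(\roman*)},resume]
\item there are an integer $c$ and a matrix $\varrho_f$, polynomial in a fixed finite jet of $f$, such that for all $f$
\[
\mu_{BR}^-(f,X)=\sum_{X_\alpha\subset X}m_\alpha n_\alpha(f)+c-\rk\varrho_f .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $G$ be a finite graded free resolution of $R$ over $S$, let $G^\vee=\Hom_S(G,S)$, and let $T=\tau_{>n}G^\vee$ be the canonical truncation. The complex $G\otimes\OO_f$ of free $\OO_n$-modules has homology of finite length. By duality, $H^{n+i}(G^\vee\otimes\OO_f)$ has the same length as $\Tor_i^S(R,\OO_f)$. Also, $(\tau_{\le n}G^\vee)\otimes^L\OO_f$ has no cohomology in degrees $>n$. So \eqref{serre} becomes
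\begin{equation}\label{T}
\delta(f)=\sum_{j>n}(-1)^{j-n-1}\dim_\C H^j(T\otimes_S^L\OO_f).
\end{equation}
The cohomology modules of $T$ are the $\Ext_S^j(R,S)$ with $j>n$, which are supported where $LC(X)^-$ is not Cohen-Macaulay. Under (i) they are therefore killed by a power of $I_W$, and supported in
\[
Y_W=\bigcup_{X_\alpha\subset W}Y_\alpha .
\]

\medskip
(i)$\Rightarrow$(ii). We replace $T$ by a quasi-isomorphic bounded complex of finitely generated modules killed by a power of $I_W$, as follows. Let $T^j$ be the first term which is not killed by such a power. Its submodule of cycles is killed by one, because the boundaries and the cohomology are. By the Artin-Rees lemma, $I_W^kT^j$ contains no nonzero cycle for large $k$. We divide by the acyclic subcomplex formed by $I_W^kT^j$ and its image in $T^{j+1}$, and continue with the next term.

Thus we may assume that $I_W^kT=0$. Now $T\otimes^L\OO_f$ is the Koszul complex of the elements $\zeta_i-\partial f/\partial x_i$ on $T$. It depends only on $f$ modulo $I_W^{k+1}$, and (ii) follows from \eqref{T}.

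\medskip
(i)$\Rightarrow$(iv) when $W=\{0\}$. Resolve the last complex by a bounded above complex $P$ of finite free modules over $(\OO_n/\m^k)[\zeta]$. The $\zeta_i-\partial f/\partial x_i$ form a regular sequence on this ring. So $T\otimes^L\OO_f$ is represented by the complex $P_f$ obtained by substituting $\partial f/\partial x_i$ for $\zeta_i$. Its terms are fixed finite dimensional spaces, and its differentials are polynomial in the $k$-jet of $f$. By \eqref{T},
\[
\delta(f)=\sum_{j>n}(-1)^{j-n-1}\dim_\C P_f^j-\rk(P_f^n\to P_f^{n+1}).
\]
This is (iv). Clearly (iv) implies (ii).

\medskip
(i)$\Rightarrow$(iii). We use two results of M. Saito \cite{Sa}. The intersection complex of an irreducible analytic subvariety of a complex manifold underlies a Hodge module. The graded module of a Hodge module for the Hodge filtration is Cohen-Macaulay \cite[Lemme 5.1.13]{Sa}.

Let $M$ be the sum of the stalks at $0$ of these graded modules for the varieties $\overline{X_\alpha}\subset W$. It is a finitely generated graded Cohen-Macaulay $S$-module. Each $\overline{X_\alpha}$ is locally a product along every stratum, so the corresponding characteristic variety lies in $Y_W$. It also contains $Y_\alpha$. Hence $\Supp M=Y_W$. For admissible $f$ it follows that
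\begin{gather*}
\Tor_i^S(M,\OO_f)=0\quad(i>0),\\
e(f):=\dim_\C M\otimes\OO_f=\sum_{X_\alpha\subset W}c_\alpha n_\alpha(f),
\end{gather*}
where the $c_\alpha$ are the multiplicities of $M$.

Let $Q$ be a finitely generated $S$-module supported in $Y_W$. We claim that, for each $i$, $\dim_\C\Tor_i^S(Q,\OO_f)$ is at most a constant times $e(f)$. We use Gruson's filtration argument, applied in a similar way in \cite{KMQSY}. Since $\Ass\Hom(M,Q)=\Supp M\cap\Ass Q$, every nonzero such $Q$ receives a nonzero map from $M$. By noetherianity, $Q$ has a finite filtration whose factors are quotients of $M$. So we may assume that $Q=M/Q_1$. The claim is then clear for $i=0$. For $i>0$, $\Tor_i^S(Q,\OO_f)$ embeds in $\Tor_{i-1}^S(Q_1,\OO_f)$, and the claim follows by induction on $i$.

By \eqref{T}, $\delta(f)$ is at most the finite sum $\sum_{i,j}\dim_\C\Tor_i^S(H^j(T),\OO_f)$. This proves (iii).

\medskip
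Finally, we assume that (i) fails and show that (ii) and (iii) fail. Choose a curve germ $\gamma$ through $0$ with $\gamma\setminus\{0\}\subset Z\setminus W$, and fix any $N\ge2$. By Remark \ref{bertini} there is an $f_0\in I_\gamma^2$ with no stratified critical point outside $\gamma$. By the same remark, for each $k\ge1$ there is an
\[
f_k\in f_0+\m^kI_W^N
\]
with no stratified critical point outside $W$. Along $W$ we have $df_k=df_0$, and $\gamma\cap W=\{0\}$. So $f_k$ is admissible, and $n_\alpha(f_k)$ is independent of $k$ when $X_\alpha\subset W$. It suffices to prove that $\delta(f_k)\to\infty$.

Let $u$ be a linear form which vanishes on $\gamma$ only at $0$, and let $r\ge1$. For large $k$ we have $\m^k\subset I_\gamma^2+\langle u^{2r}\rangle$, so $f_k=a+bu^{2r}$ with $a\in I_\gamma^2$. Consider the deformation
\[
a+b(u^r-t)^2 .
\]
For small $t\ne0$ its differential vanishes on $\gamma\cap\{u^r=t\}$, which consists of at least $r$ points of $Z$. At these points the local value of $\delta$ is at least $1$, and at the other critical points it is nonnegative. Under deformation the sum of the local colengths cannot increase, while the total intersection number of $LC(X)^-$ with the graph is conserved. Hence $\delta(f_k)\ge r$.
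\end{proof}

\begin{remark}
Along a stratum, $X$ is the product of a transversal slice and a smooth germ, and the same holds for $LC(X)^-$. So the comments after Proposition \ref{criterion} show that $Z$ has codimension at least $2$ in $X$ if $X$ is equidimensional, and at least $3$ if $X$ is normal. In particular, a formula as in (iv) holds on every holonomic equidimensional surface and on every holonomic normal threefold.
\end{remark}

\section{An example with non-isolated singularities}

We finish by making the formula of Theorem \ref{general}(iv) explicit for a hypersurface. To pass between the two Bruce-Roberts numbers we need the following statement, proved in \cite{LP1} for isolated hypersurface singularities. We denote the Jacobian ideal by $Jf$.

\begin{prop}\label{additive}
Let $(X,0)$ be reduced and Cohen-Macaulay, and let $f$ be admissible. Then $df(\Theta_X)\cap I_X=I_XJf$. In particular, for every reduced hypersurface,
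\[
\mu_{BR}(f,X)=\mu(f)+\mu_{BR}^-(f,X).
\]
\end{prop}

\begin{proof}
Let $K'$ be the Koszul complex of the partial derivatives of $f$ over $\OO_X$, with the terms of degree $>d$ removed. Then $K_f$ is a subcomplex of $K'$. We have $H_\m^{p-1}(K'_p)=0$ for $p\le d$, so the local hypercohomology $\mathbb H_\m^{-1}(K')$ vanishes. Since $\mathbb H_\m^{-1}(K_f)=H_1(K_f)$, the map $H_1(K_f)\to H_1(K')$ factors through $\mathbb H_\m^{-1}(K')$ and is zero.

Thus, if $\xi\in\Theta_X$ and $df(\xi)\in I_X$, then $\xi\in\iota_f(\bigwedge^2\Theta_n)+I_X\Theta_n$, and so $df(\xi)\in I_XJf$. The opposite inclusion holds because $I_X\Theta_n\subset\Theta_X$. For a hypersurface we obtain
\[
\frac{df(\Theta_X)+I_X}{df(\Theta_X)}\cong\frac{I_X}{I_XJf}\cong\frac{\OO_n}{Jf}.\qedhere
\]
\end{proof}

In $\C^4$ put $y_i=x_i^2$, $u_i=y_i+y_{i+1}$ with indices modulo $4$, and $\sigma=y_1+y_2+y_3+y_4$. Let $X$ be the reduced hypersurface
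\[
x_1x_2x_3x_4\,u_1u_2u_3u_4\,\sigma=0 .
\]
It is the preimage of an arrangement of nine hyperplanes in the coordinates $y$, a form of the bracelet arrangement (see \cite{Wal}). Let $\theta_0=\sum x_i\,\partial/\partial x_i$ and $Q=\OO_4/\langle y_1,\dots,y_4\rangle$. Let $\varrho_f:Q\to Q$ be multiplication by $\theta_0(f)$.

\begin{prop}\label{bracelet}
The hypersurface $X$ is holonomic. If $\mu_{BR}(f,X)<\infty$, then
\[
\mu_{BR}^-(f,X)=\sum_{X_\alpha\subset X}m_\alpha n_\alpha(f)+10-\rk\varrho_f .
\]
\end{prop}

\begin{proof}
A generic linear form $\ell(y)$ has finite Bruce-Roberts number with respect to the arrangement. Every field tangent to the arrangement has the form $\sum a_iy_i\,\partial/\partial y_i$, and so lifts to a field tangent to $X$. Hence $f_0=\ell(x_1^2,\dots,x_4^2)\in\m^2$ has finite Bruce-Roberts number, and $X$ is holonomic.

We compute $\Theta_X$. Modulo $\OO_4\theta_0$, a field tangent to the coordinate hyperplanes is $\xi=\sum a_ix_i\,\partial/\partial x_i$ with $a_4=0$. It is tangent to $u_1u_2u_3=0$ if and only if $a_i-a_{i+1}=b_iu_i$ for some $b_1,b_2,b_3$. In that case
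\[
\tfrac12\xi(\sigma)\equiv u_1(b_1y_1+b_2u_2+b_3y_4)\pmod\sigma .
\]
Now $\sigma=y_1+u_2+y_4$, and $y_1,u_2,y_4$ is a regular sequence. So $\xi$ is tangent to $\sigma=0$ if and only if
\begin{align*}
b_1&=c+e_1u_2-e_2y_4,\\
b_2&=c-e_1y_1+e_3y_4,\\
b_3&=c+e_2y_1-e_3u_2
\end{align*}
for some $c,e_1,e_2,e_3\in\OO_4$. Then
\[
a_1=b_1u_1+b_2u_2+b_3u_3\equiv u_2(2c+e_1y_2+e_2y_1-e_3y_3)\pmod{u_4}.
\]
Hence tangency to $u_4=0$ means that
\[
2c=-e_1y_2-e_2y_1+e_3y_3+e_4u_4
\]
for some $e_4$. These equations express $\xi$ as $\sum_{i=1}^4e_i\theta_i$ with arbitrary $e_i$, so $\Theta_X=\langle\theta_0,\theta_1,\dots,\theta_4\rangle$. For $(e_1,\dots,e_4)$ equal to $z:=(y_4,u_2,y_1,y_2)$ we find $c=b_1=b_2=b_3=0$. Therefore $\sum z_i\theta_i=0$.

Since $z$ is a regular sequence, $(\hat\theta_1,\dots,\hat\theta_4)^t=Pz$ for a skew-symmetric matrix $P$ over $S$ which is linear in $\zeta$. Let $P^*$ be its Hodge dual, so $P^*_{12}=P_{34}$, $P^*_{13}=-P_{24}$, and so on. Up to sign, the $4\times4$ Pfaffians of
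\[
\begin{pmatrix}P^*&z\\-z^t&0\end{pmatrix}
\]
are $\hat\theta_1,\dots,\hat\theta_4$ and $\operatorname{Pf}P$. Put $J=\langle\hat\theta_1,\dots,\hat\theta_4\rangle$ and $J'=J+\langle\operatorname{Pf}P\rangle$.

The ideal $I=J+\langle\hat\theta_0\rangle$ has height $4$, so $J'$ has height at least $3$. By the theorem of Buchsbaum and Eisenbud \cite{BE}, $S/J'$ is Cohen-Macaulay of codimension $3$, and the rows of the above matrix generate the relations among its signed Pfaffians. It follows that $\hat\theta_0$ is regular on $S/J'$, and that $J'/J\cong S/\langle z\rangle=Q[\zeta]$. We obtain an exact sequence
\[
0\longrightarrow Q[\zeta]/\langle\hat\theta_0\rangle\longrightarrow S/I\longrightarrow R'\longrightarrow0,
\]
where $R'=S/(J'+\langle\hat\theta_0\rangle)$ is Cohen-Macaulay of dimension $4$. As $\Tor_1^S(R',\OO_f)=0$,
\[
\mu_{BR}(f,X)=\dim_\C R'\otimes\OO_f+16-\rk\varrho_f .
\]

The algebra $Q$ has Hilbert function $1,4,6,4,1$. After rescaling the variables, a generic linear form is $x_1+\dots+x_4$, and multiplication by it has rank $1+4+4+1=10$. So the cycle of $R'$ is that of $LC(X)$ minus $6\,[T_0^*\C^4]$. Since $R'$ is Cohen-Macaulay, and the zero section contributes $\mu(f)$,
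\[
\dim_\C R'\otimes\OO_f=\mu(f)+\sum_{X_\alpha\subset X}m_\alpha n_\alpha(f)-6 .
\]
We conclude by Proposition \ref{additive}.
\end{proof}

\begin{cor}
For this hypersurface, neither $LC(X)$ nor $LC(X)^-$ is Cohen-Macaulay. The family $f_0+\epsilon x_1x_2$ is topologically trivial, and both Bruce-Roberts numbers drop by $4$ for small $\epsilon\ne0$.
\end{cor}

\begin{proof}
We have $\varrho_{f_0}=0$, so $\delta(f_0)=10$. By Proposition \ref{additive}, $\mu_{BR}(f_0,X)$ also exceeds by $10$ the intersection number of $LC(X)$ with the graph of $df_0$. So neither space is Cohen-Macaulay at $(0,0)$.

The family is topologically trivial by Lemma \ref{trivial}. The origin remains the only stratified critical point, so the Milnor number and all the $n_\alpha$ are constant. Finally, multiplication by $x_1x_2$ on $Q$ has rank $4$.
\end{proof}

\end{document}
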